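\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\DM}{{\rm DM}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\SL}{{\rm SL}}

\begin{document}

\title{The second K3 surface of a double cover of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, Double covers, Chow motives, Fano threefolds}

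\begin{abstract}
Let $X$ be a smooth double cover of a K3 surface $Y$, with $p_g(X)=2$. The cover involution splits $H^2(X,\Q)$ into two Hodge structures of K3 type, one of which comes from $Y$. Garbagnati asked whether the other one also comes from a K3 surface. We prove that it always does, through an algebraic correspondence: there is a K3 surface $W$ such that the transcendental Chow motive of $X$ is the direct sum of those of $Y$ and $W$. Among the eleven families of general type, this was known for the two which consist of bidouble planes. In the other nine we obtain $W$ either from a cubic threefold or from the intermediate Jacobians of a pencil of Fano threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Morrison \cite{Mo} associated to every surface with $p_g=1$ a K3 surface with the same transcendental Hodge structure. His construction uses the surjectivity of the period map, and gives no geometric relation between the two surfaces. The Hodge conjecture predicts that they are related by an algebraic correspondence. The same prediction applies whenever the Hodge structure of a K3 surface appears in the cohomology of another surface. It is open in general; a recent solution for elliptic surfaces with $p_g=q=1$ is due to Alexeev and Zhang \cite{AZ}.

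Garbagnati \cite{G} met this problem in her study of the smooth double covers $f:X\ra Y$ of a K3 surface. The anti-invariant part of $H^2(X,\Q)$ is of K3 type exactly when $p_g(X)=2$, and in \cite[Section 5]{G} she asked whether it is then related to a second K3 surface. She showed that this is so for some elliptic surfaces and for two families of surfaces of general type, whose members are bidouble covers of $\PP^2$. For these two families Laterveer \cite{L} lifted the decomposition to Chow motives, and for one of them Pearlstein and Zhang \cite{PZ} used it to prove a generic Torelli theorem. Further abelian covers of rational surfaces are treated in \cite{GP} and \cite{FPU}. In all these cases the K3 surfaces are quotients of the given surface.

In this paper we answer Garbagnati's question for all the smooth double covers with $p_g(X)=2$. The main result is Theorem \ref{main}: \emph{there is a K3 surface $W$ such that the transcendental Chow motives satisfy $t(X)\simeq t(Y)\oplus t(W)$.} We make no assumption on the Kodaira dimension of $X$, on the Picard number of $Y$, or on the existence of other involutions. In particular the anti-invariant transcendental Hodge structure is identified with that of $W$ by an algebraic cycle. All the statements are with rational coefficients, and we do not compare the integral lattices.

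The case of Kodaira dimension 1 is easy. If $X$ is of general type, the branch locus consists of a curve $C$ of genus $g\geq2$ and of $g+3$ rational curves. In Section \ref{sec: types} we show that these covers form eleven families, with $g\leq 9$, and that it suffices to treat one generic member of each. Five of the sixteen lattices listed in \cite{G} have to be removed, see Remark \ref{rem: list}.

In Section \ref{sec: low} we consider the new families with $g\leq5$. We transform $X$ into a double cover of a quartic surface which is tangent to a plane along a conic. Such a quartic is the discriminant of a cubic threefold, and a conic bundle structure on the cubic produces $W$ as a double plane.

In Section \ref{sec: high} we consider the six families with $g\geq 6$. We realize the nodal model of $Y$ as a hyperplane section of a suitable Fano threefold $B$, singular along a curve. Each hyperplane section of $B$ containing $C$ is the branch surface of a double cover of $B$. We choose $B$ so that the anti-invariant part of the intermediate Jacobian of this cover is an elliptic curve. As the hyperplane moves in its pencil, these elliptic curves sweep out $W$.

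Section \ref{sec: end} contains the consequences for variations of Hodge structure, for zero-cycles, and for the Mumford--Tate, Tate and Hodge conjectures.

\section{Preliminaries}

Our correspondences are composed of several steps, which pass through open and singular varieties. In this section we set up a language in which the contributions of curves can be ignored.

\subsection{Motives modulo curves}
We work over $\C$, and K3 surfaces are projective. Let $\DM$ be Voevodsky's category of geometric motives with rational coefficients \cite{V}. It contains the covariant Chow motives as a full subcategory. We write $M\tw{a}=M(a)[2a]$. A possibly reducible variety $V$ has a motive with compact support $M^c(V)$, equal to $M(V)$ if $V$ is proper. A closed subset $Z\subset V$ gives a distinguished triangle $M^c(Z)\ra M^c(V)\ra M^c(V\setminus Z)$, and a vector bundle of rank $r$ on $V$ has motive $M^c(V)\tw r$. If an involution acts, a superscript $-$ denotes the anti-invariant part.

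\begin{definition}
A motive is negligible if it lies in the thick subcategory of $\DM$ generated by the $M(\Gamma)\tw a$, where $\Gamma$ is a smooth projective curve and $a\in\Z$. We denote by $\approx$ an isomorphism in the Verdier quotient of $\DM$ by this subcategory.
\end{definition}

Varieties of dimension at most one and birationally ruled surfaces have negligible motives. So do smooth projective rationally connected threefolds, by \cite{GG}. A smooth projective surface $S$ satisfies $M(S)\approx t(S)$, where $t(S)$ is the transcendental motive of \cite{KMP}. The Hodge realization of $t(S)$ is, up to a twist, the transcendental part $T_S\subset H^2(S,\Q)$, and its Chow group is the Albanese kernel of $S$.

\begin{lemma}\label{lem: faithful}
Let $P$ and $P'$ be direct summands of $t(S)$ and $t(S')$. Then ${\rm Hom}(P,P')$ is the same in $\DM$ and in the quotient. In particular $P\tw a\approx P'\tw a$ implies $P\simeq P'$ as Chow motives.
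\end{lemma}
\begin{proof}
The negligible subcategory is generated by Chow motives, so the Chow weight structure restricts to it. By \cite[Proposition 8.1.1]{Bo}, the morphisms between two Chow motives in the quotient are their usual morphisms, modulo those which factor through a sum of motives $M(\Gamma)\tw a$. The transcendental projector kills the cycles of codimension at most one on the product of the surface with a curve. Hence ${\rm Hom}(P,M(\Gamma)\tw a)=0$ for $a\leq0$, and ${\rm Hom}(M(\Gamma)\tw a,P')=0$ for $a\geq1$.
\end{proof}

\subsection{Double covers given by linear and quadratic equations}
Let $\varphi$ be a function on $V$, or a section of the square of a line bundle. We put
$$[V,\varphi]:=M^c(\{w^2=\varphi\})^-,$$
for the involution $w\mapsto-w$. This motive does not change if we remove the zero locus of $\varphi$, or multiply $\varphi$ by an invertible square. The next two lemmas are the motivic forms of classical identities for sums of a quadratic character.

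\begin{lemma}\label{lem: linear}
If $\varphi_0,\ldots,\varphi_r$ are functions on $V$, then
$$\Big[V\times\A^r,\ \varphi_0+\sum p_i\varphi_i\Big]\simeq\big[\{\varphi_1=\cdots=\varphi_r=0\},\varphi_0\big]\tw r.$$
\end{lemma}
\begin{proof}
On a stratum where some $\varphi_i$, $i\geq1$, is invertible we solve the equation of the cover for $p_i$. The cover is then the product of the stratum with an affine space, and the involution acts trivially on its motive.
\end{proof}

\begin{lemma}\label{lem: quadratic}
\begin{enumerate}
\item Let $V$ be smooth, and let $Q$ be a quadratic form of constant rank $r$ on a vector bundle $E$ of rank $m$, with values in the square of a line bundle. If $r$ is even, then $[\PP(E),Q]=0$. If $r$ is odd, then
$$[\PP(E),Q]\simeq[V,d]\tw{m-(r+1)/2},$$
where $d$ is the discriminant of the nondegenerate quotient of $Q$.
\item If $\dim V\leq1$, then $[\PP(E),Q]$ is negligible, whatever the rank of $Q$. So is $[V\times\A^m,\varphi]$, if $\varphi$ has degree at most two on $\A^m$.
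\item Let $\tau,\Phi$ be functions on any variety $V$, with $[V,\tau]$ negligible. Then
$$[V\times\A^1,\tau(\lambda^2-\Phi)]\approx[\{\Phi=0\},\tau]\tw1.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Projecting from the radical we reduce to $r=m$. The cover is then a bundle of smooth quadrics of dimension $r-1$. Its motive is the sum of the part generated by the hyperplane class and, if $r$ is odd, of the part $[V,d]\tw{(r-1)/2}$ generated by the difference of the two rulings. The involution fixes the first part and exchanges the rulings.

(2) Stratify $V$ by the rank. In the affine case, homogenize $\varphi$ and remove the hyperplane at infinity.

(3) Homogenizing in $\lambda$ adds $[V,\tau]$ at infinity. Where $\tau\neq0$, the resulting binary form has rank two if $\Phi\neq0$, and equals $\tau\lambda^2$ if $\Phi=0$.
\end{proof}

\subsection{Fibrations and specializations}

\begin{lemma}\label{lem: fibration}
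Let $V\ra U$ be a smooth projective morphism onto an open subset of $\PP^1$, with an involution over $U$. Assume that the fibers are possibly disconnected curves ($a=0$) or rationally connected threefolds ($a=1$), and that the anti-invariant part of their middle cohomology has dimension two. Then $M^c(V)^-\approx t(W)\tw a$ for a minimal elliptic fibration $W\ra\PP^1$ with a section. If $p_g(W)=1$, then $W$ is a K3 surface.
\end{lemma}
\begin{proof}
Let $K=\C(U)$. Over a finite extension $K'$, the motive of the generic fiber is a sum of Tate motives and of $h_1(J)\tw a$ for an abelian variety $J$. For threefolds this is the main result of \cite{GG}. Viewed over $K$, the motive $M(V_{K'})$ is thus a sum of twisted Artin motives and of $h_1({\rm Res}_{K'/K}J)\tw a$. Every direct summand of such a motive is of the same kind, since the pieces of each weight have semisimple endomorphism rings and the morphisms between them are triangular. Therefore $M(V_K)^-$ is a sum of twisted Artin motives and of $h_1(E)\tw a$, where $E$ is an abelian variety over $K$. By hypothesis $\dim E=1$.

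The cycles which give this isomorphism extend to relative correspondences over a smaller open set of $\PP^1$, and these act on the motives with compact support of the total spaces. The Artin motives contribute curves, and the fibers which we have removed are negligible. So we can take for $W$ the minimal model of $E$. The last claim follows from the canonical bundle formula.
\end{proof}

\begin{lemma}\label{lem: special}
Consider a smooth projective family of regular surfaces $X_s$ with involution, over a smooth curve. If $t(X_s)^-$ is the transcendental motive of a K3 surface for very general $s$, then the same holds for every $s$.
\end{lemma}
\begin{proof}
An isomorphism of fields identifies the geometric generic fiber with a very general fiber. So, after a finite base change, there is a K3 surface $W_\eta$ over the function field such that $M(X_\eta)^-$ and $M(W_\eta)$ become isomorphic after adding Tate motives to both. The local monodromy of $H^2(W_\eta)$ at $s$ is therefore trivial. By the theorem of Kulikov and Persson--Pinkham, after a further base change $W_\eta$ has a smooth proper model near $s$, which is an algebraic space whose special fiber $W_s$ is a K3 surface (see \cite{PP}, \cite{LM}). Specialization of cycles commutes with composition of correspondences. Hence $M(X_s)^-\approx M(W_s)$, and we apply Lemma \ref{lem: faithful}.
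\end{proof}

\section{Smooth double covers with $p_g=2$: statement and branch loci}\label{sec: types}

In this section we state the main theorem and reduce its proof to finitely many generic cases. A smooth double cover of a K3 surface $Y$ is a finite morphism $f:X\ra Y$ of degree two, with $X$ smooth and connected.

\begin{theorem}\label{main}
Let $f:X\ra Y$ be a smooth double cover of a K3 surface, with $p_g(X)=2$. Then there exists a K3 surface $W$ such that $t(X)^-\simeq t(W)$. Hence
$$t(X)\simeq t(Y)\oplus t(W)$$
as Chow motives with rational coefficients.
\end{theorem}

Let $C$ be a branch curve of maximal genus $g$. By \cite[Theorem 3.1]{G}, if $g=0$ then $p_g(X)=1$, so this case does not occur. If $g=1$, the branch locus is contained in fibers of $\varphi_{|C|}:Y\ra\PP^1$. If $g\geq2$, the other branch curves $R_1,\ldots,R_m$ are rational.

\begin{proposition}\label{prop: g=1}
Theorem \ref{main} holds if $g=1$.
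\end{proposition}
\begin{proof}
The general fiber of $X\ra\PP^1$ consists of two curves of genus 1, exchanged by the involution. Lemmas \ref{lem: fibration} and \ref{lem: faithful} give $t(X)^-\simeq t(W)$, and so $p_g(W)=1$.
\end{proof}

\subsection{The eleven families of general type}
Let $g\geq2$ and $L=(C+\sum R_i)/2$. By Kawamata--Viehweg vanishing $L$ has no higher cohomology, so $q(X)=0$ and $p_g(X)=3+L^2/2$. Thus $p_g(X)=2$ is equivalent to the following.

\begin{condition}\label{cond}
The cover $f:X\ra Y$ is branched on a curve $C$ of genus $g\geq2$ and on $m=g+3$ rational curves $R_i$, all smooth and disjoint.
\end{condition}

The minimal model of $X$ has $K^2=g-1$. We put $D=(C-\sum R_i)/2$, so that $D^2=-2$ and $DR_i=1$. Let $N$ be the smallest primitive sublattice of $H^2(Y,\Z)$ containing $D$ and the $R_i$. A subset of the $R_i$ is \emph{even} if its sum is divisible by two. The even sets form a vector space over $\mathbb{F}_2$, of dimension $\alpha$, and we call $(g,\alpha)$ the \emph{type} of the cover.

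\begin{proposition}\label{prop: types}
The type of a cover as in Condition \ref{cond} is one of
$$(g,0)\ \mbox{ with }2\leq g\leq7,\qquad (g,1)\ \mbox{ with }5\leq g\leq8,\qquad (9,2).$$
The lattice $N$ is generated by $D$, the $R_i$ and the half sums of the even sets. It depends only on the type, and its primitive embedding in the K3 lattice is unique up to isometry.
\end{proposition}
\begin{proof}
We use Nikulin's description of even sets, recalled in \cite[Section 2.3]{G}. A nonempty even set has 8 or 16 elements, and $\alpha\geq m-11$. Moreover $\alpha\leq1$ for $m\leq11$, $\alpha\leq2$ for $m\leq13$, and $\alpha=m-11$ for $m\geq14$. So the list follows if we exclude $\alpha=m-11$.

{\bf The case $\alpha=m-11$ does not occur.} After discarding $\alpha$ suitable curves, we are left with $R_1,\ldots,R_{11}$ containing no nonempty even set. Let $N'$ be spanned by them and by $D$. The class $c=2D+\sum_{i\leq11}R_i$ is orthogonal to these curves and $c^2=14$, so it is primitive. If $\lambda c+\sum\mu_iR_i$ is integral, then $2\mu_i\in\Z$, and hence $2\lambda\in\Z$. Modulo $N'$ such a class is the half sum of an even set. Therefore $N'$ is primitive.

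The discriminant group of $N'$ is $(\Z/2\Z)^{10}\times\Z/7\Z$. Its 2-part is represented by the classes $(ac+\sum b_iR_i)/2$ with $a+\sum b_i$ even, which have integral squares. Its 7-part is generated by $c/7$, of square $2/7$. The orthogonal complement of $N'$ has rank 10, so it is $T(2)$ for an even lattice $T$ of signature $(2,8)$. The discriminant group of $T$ is $\Z/7\Z$, with a generator of square $-4/7$. Milgram's formula would give
$$\sum_{k=0}^6e^{-4\pi ik^2/7}=\sqrt7\,e^{2\pi i(2-8)/8}=i\sqrt7,$$
but this Gauss sum is $-i\sqrt7$.

{\bf The lattice $N$.} If $C$ is primitive, the argument used for $N'$ gives the generators. As $g\leq9$, otherwise $C$ is twice a primitive class and $g\in\{5,9\}$. Then all the $R_i$ form an even set, so the type is $(5,1)$. In this case no class $x=(C/2+\sum_{i\in I}R_i)/2$ is integral, because $x^2=(1-|I|)/2$ and $x\cdot\frac12\sum_{i=1}^8R_i=-|I|/2$. So the generators are again the stated ones. The even sets are determined by the type up to permutation.

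{\bf The embedding.} The rank of $N$ is $g+4$. By \cite[Theorem 1.14.4]{N}, the embedding is unique if the discriminant group has at most $16-g$ generators. This is clear for $g\leq6$. For $g\geq7$, the odd part of the group is cyclic. The $R_i$ span an isotropic subspace of $N/2N$, whose pairing with $N/2N$ has rank $\alpha+1$. So the radical of $N/2N$ has dimension at most $g+2-2\alpha\leq16-g$.
\end{proof}

\begin{rem}\label{rem: list}{\rm In the notation of \cite{G}, $N=L_{g+4}^{(2^\alpha)}$, and these eleven lattices do occur. The list in \cite[Section 5.2]{G} also contains $L_{12}^{(1)}$, $L_{13}^{(2)}$, $L_{14}^{(4)}$, $L_{15}^{(8)}$ and $L_{16}^{(16)}$. These are the cases $\alpha=m-11$, excluded above. For the general classification of nodal K3 surfaces by their codes we refer to \cite{Ca}.}
\end{rem}

\subsection{Generic covers}
The K3 surfaces polarized by $N$ have $16-g$ moduli and $\dim|C|=g$, so the covers of each type have 16 moduli. We call a cover \emph{generic} if its moduli have transcendence degree 16 over $\Q$. This excludes a countable union of proper subvarieties, and it implies $NS(Y)=N$.

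\begin{proposition}\label{prop: generic}
If Theorem \ref{main} holds for one generic cover of a given type, then it holds for all the covers of that type.
\end{proposition}
\begin{proof}
By Proposition \ref{prop: types} and the Torelli theorem, the covers of a given type form at most two irreducible families, exchanged by complex conjugation. So any two generic covers are conjugate under ${\rm Aut}(\C)$, and the statement of Theorem \ref{main} is invariant under this action. Given any cover, the curves $C$ and $R_i$ follow every small deformation of $Y$ on which $N$ remains algebraic. So the cover belongs to a family over a curve whose very general member is generic, and Lemma \ref{lem: special} applies.
\end{proof}

Let $\Yb$ be the surface obtained by contracting the $R_i$. Assume that $NS(Y)=N$, that $g\geq3$ and that the type is not $(5,1)$. The intersection of $C$ with any curve is divisible by $g-1$. If $g=3$, the classes of degree two are the $D+\sum k_iR_i$, which have negative square. By \cite{SD}, $|C|$ embeds $\Yb$ as a projectively normal surface in $\PP^g$, which is a complete intersection if $g\leq5$. A hyperplane $x_0=0$ cuts $2D$ on it, and $D$ is a rational normal curve \cite[Section 5.3]{G}. If $x_1=0$ is the hyperplane of $C$, then
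\begin{equation}\label{eq: basic}
t(X)^-\approx[\Yb,x_0x_1].
\end{equation}

\section{The case $2\leq g(C)\leq5$: cubic threefolds}\label{sec: low}

The generic covers of types $(2,0)$ and $(5,1)$ are birational to bidouble planes, and for them Theorem \ref{main} is contained in \cite[Section 5.4]{G} and \cite[Theorem 3.1]{L}. In this section we treat the type $(3,0)$, and then reduce the types $(4,0)$ and $(5,0)$ to the same construction.

\subsection{The type $(3,0)$}
Here $\Yb$ is a quartic with a double conic as a plane section. By \eqref{eq: basic}, the next proposition settles this type. The fourfold in its proof is birational to a cubic fourfold with an Eckardt point, studied in \cite{LPZ}, and $W$ is the classical double plane attached to a plane in a cubic fourfold.

\begin{proposition}\label{prop: quartic}
Let $X$ be as in Condition \ref{cond}. Let $x_0,x_1$ be independent linear forms on $\PP^3$, and let $Z$ be any quartic surface with equation $q^2=x_0F$. If $t(X)^-\approx[Z,x_0x_1]$, then $t(X)^-\simeq t(W)$ for a K3 surface $W$ which is a double plane branched on a line and a quintic.
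\end{proposition}
\begin{proof}
Consider the cubic form $G=x_0\lambda^2+2q\lambda+F$ on $\PP^4$. We compute $[\PP^4,x_1G]$ in two ways.

On the chart $x_0=1$ we have $G=(\lambda+q)^2-(q^2-F)$, and Lemma \ref{lem: quadratic}(3) gives $[Z,x_0x_1]\tw1$. On the hyperplane $x_0=0$ the form $x_1G$ is linear in $\lambda$. By Lemma \ref{lem: linear} this hyperplane contributes a double cover of a curve, or a double plane with branch curve of degree four, and both are negligible. So $[\PP^4,x_1G]\approx t(X)^-\tw1$.

Now blow up a line contained in $\{x_1=G=0\}$. We obtain a bundle of planes $\PP(E)\ra\PP^2$. If $e=0$ is the exceptional divisor, then $x_1=ey$ and $G=eQ$. Here $y$ is linear on $\PP^2$, and $Q$ is a quadratic form on $E$ whose diagonal entries have degrees $1,1,3$. On the exceptional divisor $\PP^1\times\PP^2$, the form $yQ$ is quadratic on the second factor, so this divisor is negligible by Lemma \ref{lem: quadratic}(2). Hence $[\PP^4,x_1G]\approx[\PP(E),yQ]$.

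We apply Lemma \ref{lem: quadratic} over $\PP^2$. If the generic rank of $Q$ is even, the result is negligible. If it is one, we get a double plane with branch curve of degree at most four, again negligible. Since $t(X)^-\neq0$, the rank is three, and
$$t(X)^-\tw1\approx[\PP^2,y\det Q]\tw1.$$
By Lemma \ref{lem: faithful}, $t(X)^-\simeq t(W)$, where $W$ is the minimal resolution of the double plane branched on the sextic $y\det Q$. As $p_g(W)=1$, this sextic is reduced with simple singularities, and $W$ is a K3 surface.
\end{proof}

\subsection{The type $(4,0)$}
We use a fourfold with three conic bundle structures. This is a version for surfaces of Donagi's tetragonal construction \cite{D}.

\begin{proposition}\label{prop: g=4}
Theorem \ref{main} holds for a generic cover of type $(4,0)$.
\end{proposition}
\begin{proof}
{\bf Equations.} The surface $\Yb\subset\PP^4$ is the intersection of a quadric $Q$ and a cubic $F$. Assume for the moment that
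\begin{itemize}
\item[(i)] $Q$ is smooth, and a plane $\Pi\subset\{x_1=0\}$ meets $Q$ in a smooth conic and cuts $2p+2p'+2p''$ on $C$, where $p,p',p''$ are distinct points outside $D$.
\end{itemize}
The surface $Q\cap\{x_0=0\}$ is a cone, because on a smooth quadric twice a twisted cubic is not a cubic section. Let $z=0$ be the tangent hyperplane to $Q$ at $p$. The tangent line to $C$ at $p$ is tangent to the conic, so it is not contained in $Q$. We can therefore choose coordinates $(x_0:z:m_2:m_3:\mu_1)$ such that $p=(1:0:0:0:0)$, this line is $z=m_2=m_3=0$, and $Q$ is
$$x_0z=m_2m_3-\mu_1^2.$$
On the cone we write $(m_3,\mu_1,m_2)=(s^2,sr,r^2)$. Then $D$ has an equation $sa_2+ra_3=0$, with $a_2,a_3$ linear in $z,m_2,m_3$. As $F$ is tangent to the line at $p$, we have, modulo $Q$,
$$F=m_3a_2^2+2\mu_1a_2a_3+m_2a_3^2+x_0(c+2a_1\mu_1)+x_0^2m_1.$$
Here $a_1,m_1$ are linear forms and $c$ is a quadratic form in $z,m_2,m_3$. Also $x_1$ depends only on these three variables.

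We set $z=1$, and regard $m_i,a_i,c,x_1$ as functions on $\A^2$. On $\A^2\times\A^3$ we define
$$\Phi=2\mu_1\mu_2\mu_3-\sum_i m_i\mu_i^2+2\sum_ia_i\mu_i+m_1m_2m_3+c.$$
For $\{i,j,k\}=\{1,2,3\}$, the equation $\Phi=0$ is a conic in $\mu_j,\mu_k$. Its quadratic part has determinant $\delta_i=m_jm_k-\mu_i^2$, and its discriminant is
$$P_i=m_ka_j^2+2\mu_ia_ja_k+m_ja_k^2+\delta_i(c+2a_i\mu_i)+\delta_i^2m_i.$$
Let $Z_i=\{P_i=0\}\subset\A^2\times\A^1$. Then $Z_1=\Yb\cap\{z=1\}$, and $x_0=\delta_1$ on it. We also assume that
\begin{itemize}
\item[(ii)] $P_i$ and $\delta_i$ have no common factor, for $i=1,2,3$.
\end{itemize}

{\bf The assumptions hold for a generic cover.} They are open conditions, since $\Pi$ corresponds to an odd theta characteristic and so deforms with $C$. Thus it suffices to satisfy them after adding multiples of $x_0$ to $Q$ and to $F$. In this way we can make $Q$ smooth. Let $\Pi$ be a general plane in $\{x_1=0\}$. We can change the restriction of $F$ to the conic $Q\cap\Pi$ into any binary sextic with the same two nonzero values on $x_0=0$, and we choose the square of a cubic with distinct roots. By Bertini's theorem a general such $F$ gives a cover of type $(4,0)$, which satisfies (i).

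Condition (ii) holds for $i=1$. Adding $2\epsilon x_0x_1\mu_1$ to $F$ does not change $C$, and replaces $a_1$ with $a_1+\epsilon x_1$. The coefficient of $\epsilon^2$ in $P_2$ is $m_3x_1^2$, which vanishes on no component of $\{\delta_2=0\}$. The same argument applies to $P_3$, so (ii) holds for general $\epsilon$.

{\bf The three conic bundles.} We compute $[\A^5\times\A^1,x_1(\lambda^2-\Phi)]$ by homogenizing in $\lambda,\mu_j,\mu_k$. At infinity we add $\A^3\times\PP^2$, with the form
$$x_1(\lambda^2+m_j\mu_j^2+m_k\mu_k^2-2\mu_i\mu_j\mu_k).$$
Where $\mu_j\mu_k\neq0$ this contributes zero, by Lemma \ref{lem: linear} in the variable $\mu_i$. Over the curve $\mu_j\mu_k=0$ of $\PP^2$ it is negligible, by Lemma \ref{lem: quadratic}(2). On $\A^3\times\PP^3$ we apply Lemma \ref{lem: quadratic}(1). Where $x_1\neq0$, the rank is four outside $Z_i$, and three on $Z_i\setminus\{\delta_i=0\}$. By (ii) the result is $[Z_i,\delta_ix_1]\tw2$. So these three motives agree, and \eqref{eq: basic} gives
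$$t(X)^-\approx[Z_i,\delta_ix_1],\qquad i=1,2,3.$$

{\bf One of the conics is a double line.} The plane $\Pi$ contains the tangent line at $p$ and is not contained in $z=0$. So it lies over a point $o\in\A^2$ with $x_1(o)=0$. By (i), $P_1(o,\mu_1)$ has degree four, so $m_1(o)\neq0$. It has two distinct double roots, at which $\delta_1\neq0$. They give two singular points of the affine cubic surface $\Phi(o,\mu)=0$, with different coordinates $\mu_1$. The line joining them lies on this surface, so its direction satisfies $\mu_1\mu_2\mu_3=0$. Up to exchanging the indices 2 and 3, the coordinate $\mu_2$ has a constant value $\mu_2^0$ on it. The conic over $(o,\mu_2^0)$ is singular at both points and its quadratic part is not zero. Hence it is a double line.

{\bf The quartic.} Take coordinates $u$ on $\A^2\times\A^1$ centered at $(o,\mu_2^0)$. After an affine change of $\mu_1,\mu_3$ with constant coefficients, we can write
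$$\Phi=-(1+n_1)\xi_1^2-2n_2\xi_1\xi_2-n_3\xi_2^2+2l_1\xi_1+2l_2\xi_2+q+\delta m.$$
Here $n_i,l_i$ are linear forms in $u$, $\deg m\leq1$, $\deg q\leq 2$ and $q(0)=0$. Moreover $\delta=n_3+d$, with $d=n_1n_3-n_2^2$, is a nonzero constant multiple of $\delta_2$. In particular $d\neq0$.

The map $u\mapsto(u:y)=(u:\delta(u))$ is an isomorphism from $\{d\neq0\}\subset\A^3$ onto $\{d(y-n_3)\neq0\}\subset\PP^3$. Its inverse is $u/v$, where $v=d/(y-n_3)$. We have $v^2(q+\delta m)(u/v)=E_2+vE_1$, where $E_i$ is a form of degree $i$ in $u,y$. So the equation of $Z_2$ becomes
$$(y-n_3)\left(yE_2+n_3l_1^2-2n_2l_1l_2+n_1l_2^2\right)+d\left(yE_1+l_2^2\right)=0.$$
This is a quartic $Z$, whose equation reduces to $-(n_3l_1-n_2l_2)^2$ modulo $y$. Since $x_1$ is a linear form in $u$, the function $\delta x_1$ becomes $yx_1$ up to a square. Any component lost or gained in this transformation lies in a cone $d=0$ or in the plane $y=n_3$, and its double cover is ruled. Thus $t(X)^-\approx[Z,yx_1]$, and Proposition \ref{prop: quartic} applies.
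\end{proof}

\subsection{The type $(5,0)$}

\begin{proposition}\label{prop: g=5}
Theorem \ref{main} holds for a generic cover of type $(5,0)$.
\end{proposition}
\begin{proof}
{\bf The net of quadrics.} The hyperplane section $2D$ of $\Yb\subset\PP^5$ is a canonically embedded ribbon of genus 5, and it is a complete intersection of three quadrics. By \cite[Sections 1 and 2]{BE}, the non-split ribbons of genus 5 correspond to the two orbits of ${\rm PGL}_2$ on $\PP^2$, and the one in the closed orbit lies on a cubic cone. So only one of them is a complete intersection. In suitable coordinates its net of quadrics is therefore
$$Q_p=a(y_0y_2-y_1^2)+b(y_0y_4-2y_1y_3+y_2^2)+c(y_2y_4-y_3^2),\qquad p=(a,b,c)\in\A^3,$$
since these equations define such a ribbon. With $\delta=ac-b^2$, we have $\det Q_p=b\delta^2/4$. If $\delta=0$, then $Q_p$ has rank at most three, as
$$Q_{(1,s,s^2)}=(y_0+sy_2)(y_2+sy_4)-(y_1+sy_3)^2.$$
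If $b=0$, the adjugate matrix of $Q_p$ is a constant multiple of $ac\,vv^{t}$, where $v=(c,0,0,0,-a)$.

On the chart $x_0=1$, add the function $x_1$ to the combination with coefficients $p$ of the three equations of $\Yb$. We obtain
$$\varphi=Q_p(y)+2\Lambda_p(y)+e_p,$$
where $\Lambda_p$ is a linear form in $y$, and $\Lambda_p,e_p$ have degree at most one in $p$. By \eqref{eq: basic} and Lemma \ref{lem: linear}, $[\A^3\times\A^5,\varphi]\approx t(X)^-\tw3$.

{\bf The quartic.} Let $\Theta(p)$ be the $6\times6$ determinant of the homogenization of $\varphi$ in $y$. It vanishes where $Q_p$ has rank at most three, so $\Theta=\delta P$ with $\deg P\leq4$. By the formula for the adjugate, $P$ is congruent modulo $b$ to a constant multiple of $\Lambda_p(v)^2$. Homogenizing $P$ to degree four with a variable $z$, we get a quartic $Z\subset\PP^3$ of the form $q^2=bF$.

{\bf The motive.} As $x_1$ is general, $\Lambda_p$ is nonzero on the radical of $Q_p$ at all the points of $\{b\delta=0\}$ outside a curve. By Lemmas \ref{lem: linear} and \ref{lem: quadratic}(2), the part of $[\A^3\times\A^5,\varphi]$ over $\{b\delta=0\}$ is negligible. Over $U=\{b\delta\neq0\}$ we homogenize and apply Lemma \ref{lem: quadratic}(1). The hyperplane at infinity contributes $[U,b]\tw2$. This is zero, because $U\simeq\C^*\times(U\cap\{b=1\})$ and $[\C^*,b]=0$. The form in six variables has rank six outside $Z$, and rank five on $Z$, with discriminant $b$ up to a square. Hence
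$$t(X)^-\tw3\approx[Z\cap U,b]\tw3\approx[Z,bz]\tw3.$$
In the last step, the cone $\delta=0$ is negligible if it is a component of $Z$. Proposition \ref{prop: quartic} concludes the proof.
\end{proof}

\section{The case $g(C)\geq6$: Fano threefolds}\label{sec: high}

In this section we treat the six remaining types. In Section \ref{subsec: method} we show that for each type it suffices to find a single Fano threefold with the properties below. The threefolds are constructed in Sections \ref{subsec: alpha>0} and \ref{subsec: alpha=0}. We denote by $e$ the topological Euler characteristic.

\begin{condition}\label{cond: Fano}
$B$ is a Gorenstein projective threefold, $H=-K_B$ is ample and globally generated, $H^3=2g-2$ with $g\geq6$, and:
\begin{enumerate}
\item the singular locus of $B$ consists of $\nu$ ordinary double points and of a smooth curve $\Delta$ of degree $g+3$, along which $B$ is locally the product of an $A_1$ surface singularity and a disc;
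\item $H\sim2A$ for a Weil divisor $A$ which is not Cartier at any point of $\Delta$;
\item $b_4(B)=1$;
\item $e(B\setminus\Delta)+\nu=16-2g$.
\end{enumerate}
\end{condition}

The local class group of an ordinary double point is torsion free, so $A$ is Cartier outside $\Delta$. By (3), $\Cl(B)$ has rank one. A general $\Yb\in|H|$ is a K3 surface with $g+3$ nodes. If $C$ is a general hyperplane section of $\Yb$, then by (2) the divisor $C+\sum R_i$ on the resolution is divisible by two. We obtain a cover as in Condition \ref{cond}, and we call its type the \emph{type of $B$}.

\subsection{The construction of $W$}\label{subsec: method}

\begin{proposition}\label{prop: pencil}
Let $B$ be as in Condition \ref{cond: Fano}, with $H$ very ample. Let $x_1,x_2$ be general sections of $H$, and let $X$ be the cover defined by $\Yb=\{x_2=0\}$ and $C=\{x_1=x_2=0\}$. Then $t(X)^-\simeq t(W)$ for an elliptic K3 surface $W$.
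\end{proposition}
\begin{proof}
For $p\in\A^1$, the section $x_1+px_2$ of $2A$ makes $\oo_B\oplus\oo_B(-A)$ into an algebra. This defines a double cover $T_p\ra B$, with equation
$$w^2=x_1+px_2,$$
branched on $\Delta$ and on the surface $Y_p=\{x_1+px_2=0\}$. Let $\mathcal T\ra\A^1$ be the total space.

{\bf The motive of $\mathcal T$.} Over $\Delta$ the involution is trivial. Over $B\setminus(\Yb\cup\Delta)$ we solve for $p$, and find the total space of the line bundle $\oo(A)$, which has no anti-invariant part. Over $\Yb\setminus\Delta$ we find the product of $\A^1$ with a dense open subset of $X$. Hence
\begin{equation}\label{eq: total}
M^c(\mathcal T)^-\approx t(X)^-\tw1.
\end{equation}

{\bf Every fiber $T_p$ is negligible.} Each $Y_p$ is smooth along the ample curve $C$, so its singularities are isolated. We claim that they are hypersurface double points whose quadratic part has rank at least two. At smooth points of $B$ this is the usual property of a general pencil. To fail at a point of $\Delta$, the hyperplane must contain the point and the tangent line to $\Delta$, and be tangent to the transversal conic. These are three conditions, and the point varies on a curve. To fail at a node, it must contain the Zariski tangent space. A general pencil avoids both cases.

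So $Y_p$ has rational double points. By inversion of adjunction $(B,\frac12Y_p)$ is klt. Hence $T_p$ is klt, and $-K_{T_p}$, which is the pull back of $H/2$, is ample. By \cite{HM}, a resolution of $T_p$ is rationally connected and has rationally chain connected fibers, so its exceptional divisors are ruled. Thus $M(T_p)$ is negligible.

{\bf The general fiber.} For general $p$, the singularities of $T_p$ are $2\nu$ ordinary double points, exchanged in pairs, and $g+3$ points of type $\frac12(1,1,1)$ over $\Delta\cap Y_p$. Blowing them up, we obtain a smooth projective family $V\ra U$ over an open subset of $\A^1$. The exceptional loci are families of quadrics and planes over curves, so $M^c(V)^-\approx M^c(\mathcal T)^-$.

Let $\mathcal K={\rm Proj}\,R[w]$, where $R=\bigoplus_k H^0(B,kA)$ and $\deg w=1$. This cone over $B$ is a normal projective fourfold with class group of rank one. The threefold $T_p$ is a general member of the ample and base point free linear system spanned by $w^2$ and $H^0(B,H)$. By the theorem of Ravindra and Srinivas \cite{RS}, restriction to such a member is an isomorphism on class groups. So $\Cl(T_p)$ has rank one, and the anti-invariant part of $H^2(V_p,\Q)$ is spanned by differences of exceptional quadrics. This gives $b_2^-=b_4^-=\nu$, while $b_i^-=0$ for $i=0,1,5,6$.

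The Euler characteristic of the anti-invariant cohomology is additive. For $T_p$ it equals $e(B\setminus(\Delta\cup Y_p))$. Replacing a pair of nodes with two quadrics adds 3, and the planes add nothing. Since $e(Y_p\setminus\Delta)=24-2(g+3)$, Condition \ref{cond: Fano}(4) gives
$$2\nu-b_3^-=(16-2g-\nu)-(18-2g)+3\nu.$$
Therefore $b_3^-=2$.

{\bf Conclusion.} Lemma \ref{lem: fibration} gives an elliptic surface $W$ with $M^c(V)^-\approx t(W)\tw1$. By \eqref{eq: total} and Lemma \ref{lem: faithful}, $t(X)^-\simeq t(W)$. So $p_g(W)=1$, and $W$ is a K3 surface.
\end{proof}

The next proof adapts to orbifolds an argument of Beauville \cite{Be}.

\begin{proposition}\label{prop: deform}
If there is a threefold of type $(g,\alpha)$ as in Condition \ref{cond: Fano}, then Theorem \ref{main} holds for a generic cover of type $(g,\alpha)$.
\end{proposition}
\begin{proof}
Take a small resolution of the nodes of $B$, not necessarily projective, and give it its natural orbifold structure along $\Delta$. We obtain a smooth proper orbifold $\mathcal B$ with $b_4=1$. A general member of $|H|$ defines a smooth anticanonical divisor $\mathcal Y\subset\mathcal B$. The deformations of the pair are governed by $T_{\mathcal B}(-\log\mathcal Y)\simeq\Omega^2_{\mathcal B}(\log\mathcal Y)$, and restriction to $T_{\mathcal Y}\simeq\Omega^1_{\mathcal Y}$ is the residue map. The residue sequence gives
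$$H^1(T_{\mathcal B}(-\log\mathcal Y))\ra H^1(\Omega^1_{\mathcal Y})\ra H^2(\Omega^2_{\mathcal B})\ra H^2(T_{\mathcal B}(-\log\mathcal Y))\ra H^2(\Omega^1_{\mathcal Y})=0.$$
The second arrow is the Gysin map. It is nonzero on $H$, and its target has dimension one because $b_4=1$. So the deformations of the pair are unobstructed, and the first arrow has rank $20-(g+3)-1=16-g$. Hence the deformation space of the pair maps submersively to that of the $N$-polarized K3 surface $Y$.

Under a small deformation of $\mathcal B$, the exceptional curves persist, as their normal bundle is $\oo(-1)^2$. The orbifold line bundle $\oo(A)$ extends because $H^2(\oo)=0$, and $-K$ remains globally generated because $H^1(-K)=0$. Contracting the exceptional curves, we obtain a threefold $B'$ which is homeomorphic to $B$ and satisfies Condition \ref{cond: Fano}.

By the submersion property, outside a set of measure zero a triple $(B',\Yb',C')$ gives a generic cover. Then $\Yb'$ is embedded by $H$ and is projectively normal. Since $H^1(B',kH)=0$ for all $k$, the anticanonical ring of $B'$ is generated in degree one, so $H$ is very ample. Outside another set of measure zero the pencil is general on $B'$, and Proposition \ref{prop: pencil} applies.
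\end{proof}

\subsection{The types $(6,1)$, $(7,1)$, $(8,1)$ and $(9,2)$}\label{subsec: alpha>0}

\begin{proposition}\label{prop: alpha>0}
For each of these types there is a threefold as in Condition \ref{cond: Fano}.
\end{proposition}
\begin{proof}
Let $k=g-5$ and $j=4-k$. Let $(\C^*)^2$ act on the coordinates $s,s'\in\C^2$ and $y,y'\in\C$ with weights
$$s:(1,0),\qquad s':(0,1),\qquad y:(2-k,2),\qquad y':(2,2-k).$$
Let $G(s,s')$ be a product of $j$ general symmetric bilinear forms, with $G=1$ if $j=0$. Let $\widetilde B$ be the projective quotient of the hypersurface
$$yy'=G(s,s')$$
for the character $(2,2)$. Let $B=\widetilde B/\sigma$, where $\sigma$ exchanges $(s,y)$ and $(s',y')$.

{\bf The singularities.} The open part of $\widetilde B$ where $s\neq0$ and $s'\neq0$ is a bundle of affine conics over $\PP^1\times\PP^1$. It has a node over each of the $j(j-1)$ nodes of $\{G=0\}$, and $\sigma$ exchanges them in pairs. So $\nu=j(j-1)/2$. The complement of this open part consists of the rational curve $\{s'=0,\ s\neq0,\ y\neq0\}$ and of its image under $\sigma$. Along the first curve the stabilizer has order two and changes the sign of $s'$, so the singularity is transversally $A_1$. The fixed locus of $\sigma$ is the smooth curve given by $s=s'$, $y=y'$, $y^2=G(s,s)$. It lies in the smooth locus of $\widetilde B$, and gives another curve of $A_1$ singularities of $B$. The images of these curves form $\Delta$.

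{\bf The polarization.} By adjunction, the sections of $H=-K_B$ are the $\sigma$-invariant forms of weight $(2,2)$:
$$f(s,s')+\rho(s)y+\rho(s')y',$$
where $f$ is symmetric of bidegree $(2,2)$ and $\rho$ is a binary form of degree $k$. They have no common zero, and they form a space of dimension $k+7=g+2$. So $H^3=2g-2$ by Riemann--Roch. The fixed curve has degree 8 and the curve $s'=0$ has degree $k$, so $\deg\Delta=g+3$. The form $\det(s,s')$ defines a Weil divisor $A$ with $2A\sim H$. Both $\sigma$ and the stabilizers change the sign of this form, which gives (2).

{\bf The topology.} The open set $y\neq0$ of $\widetilde B$ is a toric orbifold. So $H_4(\widetilde B,\Q)$ is spanned by the classes $\oo(1,0)$, $\oo(0,1)$ and by the divisors $P_i=\{y=G_i=0\}$, where the $G_i$ are the factors of $G$. As $P_i+\sigma P_i\sim\oo(1,1)$, the invariant part has rank one, which is (3). The smooth affine conics have $e=0$, and the singular ones have $e=1$. We have $e(\{G=0\})=2j-2\nu$, and the fixed curve has $e=4-2j$. Thus
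$$e(B\setminus\Delta)+\nu=\tfrac12\big((2j-2\nu)-(4-2j)\big)+\nu=2j-2=16-2g.$$

Finally, $\widetilde B\ra B$ restricts to a double cover of $\Yb$ branched at eight nodes. So $\alpha\geq1$, and Proposition \ref{prop: types} determines the type.
\end{proof}

\subsection{The types $(6,0)$ and $(7,0)$}\label{subsec: alpha=0}
Here $B$ is a degeneration of a smooth prime Fano threefold $V$ of genus $g$. Recall from \cite{IP} that $e(V)=-16$ for $g=6$, and $e(V)=-10$ for $g=7$. We will use two observations.

First, let $B$ be a complete intersection of very ample divisors in a smooth variety, singular only along $\Delta$. A general smoothing is given along $\Delta$ by $uv-w^2=\epsilon h$, where $h$ is a section with simple zeros of the line bundle $T^1_B$ on $\Delta$. The Milnor fiber is homotopy equivalent to a 2-sphere where $h\neq0$, and is contractible where $h=0$. Hence
\begin{equation}\label{eq: euler}
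e(V)=e(B\setminus\Delta)+2e(\Delta)-\deg T^1_B.
\end{equation}

Second, if $R_1,\ldots,R_8$ is an even set, then $D+\frac12\sum_{i\leq8}R_i$ has square 2 and degree $g-1$. So $\alpha\geq1$ implies that $C$ has a $g^2_{g-1}$.

\begin{proposition}\label{prop: g=7}
There is a threefold of type $(7,0)$ as in Condition \ref{cond: Fano}.
\end{proposition}
\begin{proof}
{\bf A double surface in the spinor variety.} Let $\Sigma\subset\PP^{15}$ be the spinor tenfold, and let $V_i$ be the space of binary forms of degree $i$. The group $\SL_2\times\SL_2$ acts orthogonally on $V_2\otimes V_2$, so it maps to ${\rm Spin}_9\subset{\rm Spin}_{10}$. The half-spin representation restricts to $(V_1\otimes V_3)\oplus(V_3\otimes V_1)$. The ten quadrics of $\Sigma$ span $\C\oplus(V_2\otimes V_2)$. They are the nondegenerate ${\rm Spin}_9$-invariant form $\langle\psi,\psi\rangle$ and the nine forms $\langle\psi,\gamma_i\psi\rangle$, where the $\gamma_i$ are the Clifford multiplications.

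The first form is nonzero on $V_1\otimes V_3$, since the two summands are orthogonal. If the other nine vanished on it, each $\gamma_i$ would exchange the summands. This is impossible, as $\gamma_1\cdots\gamma_9$ is a scalar. Now ${\rm Sym}^2(V_1\otimes V_3)$ is multiplicity free. Writing a point of $\PP^7=\PP(V_1\otimes V_3)$ as a pair of binary cubics $(f_0,f_1)$, we deduce that $\widehat S=\Sigma\cap\PP^7$ is defined by
$${\rm Hess}(\lambda f_0+\mu f_1)=0\ \mbox{ for all }\lambda,\mu,\qquad\omega(f_0,f_1)=0,$$
where $\omega$ is the invariant alternating form on $V_3$.

Near a point with $f_0\neq0$, the equation ${\rm Hess}(f_0)=0$ defines the smooth locus of cubes. For $f_0=x^3$, the other equations say that $f_1=ax^3+ux^2y$ with $u^2=0$. So $\widehat S$ is locally given by $u^2=0$ in a smooth threefold, and its support is $S=\PP^1\times\PP^1$, embedded by $\oo(1,3)$. By adjunction its dualizing sheaf is trivial: it is a K3 carpet in the sense of \cite{BE}. The ideal of $S$ in $\widehat S$ is therefore $\omega_S$, and $T^1_{\widehat S}=\omega_S^{-2}=\oo(4,4)$.

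{\bf The threefold.} Let $B=\Sigma\cap\PP^8$, for a general $\PP^8$ containing $\PP^7=\{x_0=0\}$. It is a Gorenstein Fano threefold of genus 7, smooth outside $S$ by Bertini's theorem. Near $S$ it has equation $u^2=x_0v$, where $v|_S$ represents a section of $T^1_{\widehat S}(-1)=\oo(3,1)$. As $\PP^8$ varies these sections have no base point, because $\Sigma$ is smooth and so the normal bundle $\oo(1)^8$ of $\widehat S$ surjects onto $T^1_{\widehat S}$. Thus $\Delta=\{v=0\}\subset S$ is a smooth rational curve of degree 10. Conditions (1) and (2) hold with $\nu=0$ and $A=S$.

The Lefschetz theorem gives $b_2(B)=1$. Since $B$ is a rational homology manifold, also $b_4(B)=1$. The line bundle $T^1_B=\oo(4,4)|_\Delta$ has degree 16, so \eqref{eq: euler} gives $e(B\setminus\Delta)=2$, which is (4).

By \cite{Mu}, a smooth curve section of $\Sigma$ has no $g^1_4$. A curve of genus 7 with a $g^2_6$ has a $g^1_4$, so $\alpha=0$.
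\end{proof}

\begin{proposition}\label{prop: g=6}
There is a threefold of type $(6,0)$ as in Condition \ref{cond: Fano}.
\end{proposition}
\begin{proof}
The smooth quintic del Pezzo fourfold $\mathcal W\subset\PP^7$ is the image of $\PP^4$ under the quadrics containing a twisted cubic, see \cite{PrZ}. Its equations are
\begin{gather*}
x_0h_0=b^2-ac,\qquad x_0h_1=ad-bc,\qquad x_0h_2=c^2-bd,\\
ah_2+bh_1+ch_0=0,\qquad bh_2+ch_1+dh_0=0.
\end{gather*}
The chart $x_0=1$ is the space $\A^4$ of binary cubics $(a,b,c,d)$, and $\SL_2$ acts on $\mathcal W$. Let $\ell$ be a general linear form in $a,b,c,d,h_0,h_1,h_2$. For $\gamma\in\C$ we consider the Fano threefold of genus 6
$$B_\gamma=\mathcal W\cap\{h_1^2-4h_0h_2+x_0\ell=\gamma x_0^2\}.$$

{\bf The singularities along $x_0=0$.} On the chart $a=1$, the functions $x_0,b,h_0$ and $u=h_1+2bh_0$ are coordinates on $\mathcal W$, and $B_\gamma$ has equation
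$$u^2=x_0(4h_0^3-\ell+\gamma x_0).$$
The translates of this chart under $\SL_2$ cover $\{x_0=0\}$, except for the plane $x_0=a=b=c=d=0$. Along this plane $x_0$ vanishes to second order on $\mathcal W$, and $B_\gamma$ is smooth because it cuts a smooth conic on it.

So $x_0$ has divisor $2S$, where $S\simeq\mathbb F_1$ is the quintic scroll whose points in the chart are $(1,b,b^2,b^3;\,h_0,-2bh_0,b^2h_0)$. The singular locus of $B_\gamma$ along $S$ is the curve $\Delta$ with equation $4h_0^3=h_0\kappa(b)+\phi(b)$, where $\kappa$ and $\phi$ are general polynomials of degrees 2 and 3. It is a smooth curve of genus 1 and degree 9, of transversal $A_1$ singularities, and (2) holds with $A=S$. The local equations also show that the family $(B_\gamma,S)$ is locally trivial along $S$.

{\bf The choice of $\gamma$.} The open sets $B_\gamma\setminus S$ are the fibers of the polynomial $h_1^2-4h_0h_2+\ell$ on $\A^4$. By the previous step this polynomial is a locally trivial fibration near infinity. As $\ell$ is general, its critical points are nondegenerate and have distinct values. Since $\A^4$ is contractible, the general fiber has $H_1=H_2=0$, and its $H_3$ is generated by the vanishing cycles.

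For general $\gamma$, the threefold $B_\gamma$ is a rational homology manifold, so
$$H_i(B_\gamma,B_\gamma\setminus S;\Q)=H^{6-i}(S,\Q).$$
It follows that $b_1=b_5=0$, that $b_2=b_4=1$, and that the vanishing cycles span $H_3(B_\gamma,\Q)$. Here $T^1_{B_\gamma}=\oo_\Delta(2)$ has degree 18, so \eqref{eq: euler} gives $e(B_\gamma)=e(B_\gamma\setminus\Delta)=2$. Hence $b_3=2$, and some vanishing cycle is nonzero in $H_3(B_\gamma,\Q)$.

Let $B$ be the member of the family in which this cycle vanishes. It has one node, so (1) holds with $\nu=1$. It is obtained from the general member by collapsing a 3-sphere which is nonzero in rational homology. Therefore $b_4(B)=1$ and $e(B\setminus\Delta)=3$, which give (3) and (4).

Finally, the canonical curve $C$ is an intersection of quadrics, so it has no $g^2_5$, and $\alpha=0$.
\end{proof}

\section{Conclusion of the proof and consequences}\label{sec: end}

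\begin{proof}[Proof of Theorem \ref{main}]
If $g=1$ we apply Proposition \ref{prop: g=1}. If $g\geq2$, by Propositions \ref{prop: types} and \ref{prop: generic} it suffices to treat a generic cover of each of the eleven types. The five types with $g\leq5$ are treated in Section \ref{sec: low}. For the other six, we apply Proposition \ref{prop: deform} to the threefolds of Propositions \ref{prop: alpha>0}, \ref{prop: g=7} and \ref{prop: g=6}. In all cases the invariant part of $t(X)$ is $t(Y)$.
\end{proof}

The question in \cite{G} is formulated for variations of Hodge structure, and it is answered by the first statement below.

\begin{corollary}
Consider a smooth projective family of double covers of K3 surfaces with $p_g=2$, over a smooth irreducible base. After a dominant \'etale base change, the anti-invariant part of the variation of $H^2$ is isomorphic to the variation of a family of K3 surfaces, up to constant summands of type $(1,1)$. The isomorphism is induced by an algebraic cycle.

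For each cover $X\ra Y$ with $p_g(X)=2$, the Albanese kernel of $X$ is isomorphic to $CH_0(Y)_{\deg0}\oplus CH_0(W)_{\deg0}$.
\end{corollary}
\begin{proof}
For the first claim, apply Theorem \ref{main} to the geometric generic fiber, and spread out $W$, the correspondence and the N\'eron--Severi groups. For the second, take Chow groups. The groups involved are uniquely divisible by Roitman's theorem.
\end{proof}

\begin{corollary}
Let $X$ be a smooth double cover of a K3 surface with $p_g(X)=2$, defined over a finitely generated subfield of $\C$. Then the Mumford--Tate conjecture holds for $H^2(X)$, and the Tate conjecture holds for $X$.
\end{corollary}
\begin{proof}
We argue as in \cite{GP}. After enlarging the field, $W$ and the correspondence are defined over it. The Mumford--Tate conjecture holds for products of K3 surfaces by \cite{Co}, hence for $t(Y)\oplus t(W)$, and so for $H^2(X)$. The Tate conjecture then follows from the Lefschetz theorem on $(1,1)$-classes.
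\end{proof}

\begin{rem}{\rm If $q(X)=0$, for instance if $X$ is of general type, then $M(X)$ is the sum of $t(Y)$, $t(W)$ and Tate motives. So Theorem \ref{main} reduces the Hodge conjecture for any product of such surfaces and of K3 surfaces to the Hodge conjecture for products of K3 surfaces. A proof of the latter is announced in the preprint \cite{O}, which is not used elsewhere in this paper.}
\end{rem}

\begin{thebibliography}{KMP}
\bibitem[AZ]{AZ} V. Alexeev, Y. Zhang, \emph{Periods of elliptic-elliptic surfaces}, arXiv:2612.35376.
\bibitem[BE]{BE} D. Bayer, D. Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. 347 (1995).
\bibitem[Be]{Be} A. Beauville, \emph{Fano threefolds and K3 surfaces}, in: The Fano Conference, Turin, 2004.
\bibitem[Bo]{Bo} M. V. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).
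\bibitem[Ca]{Ca} F. Catanese et al., \emph{Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces}, arXiv:2206.05492.
\bibitem[Co]{Co} J. Commelin, \emph{The Mumford--Tate conjecture for products of abelian varieties}, Algebr. Geom. 6 (2019).
\bibitem[D]{D} R. Donagi, \emph{The tetragonal construction}, Bull. Amer. Math. Soc. 4 (1981).
\bibitem[FPU]{FPU} F. Fallucca, M. Penegini, A. Ulivi, \emph{Classification of SNC $(p,k)$-planes with Hodge structures of K3 type}, arXiv:2610.27961.
\bibitem[G]{G} A. Garbagnati, \emph{Smooth double covers of K3 surfaces}, arXiv version of May 2016.
\bibitem[GP]{GP} A. Garbagnati, M. Penegini, \emph{Hodge structures of K3 type of bidouble covers of rational surfaces}, arXiv:2212.11566.
\bibitem[GG]{GG} S. Gorchinskiy, V. Guletskii, \emph{Motives and representability of algebraic cycles on threefolds over a field}, J. Algebraic Geom. 21 (2012).
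\bibitem[HM]{HM} C. Hacon, J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).
\bibitem[IP]{IP} V. A. Iskovskikh, Yu. G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.
\bibitem[KMP]{KMP} B. Kahn, J. P. Murre, C. Pedrini, \emph{On the transcendental part of the motive of a surface}, in: Algebraic cycles and motives, Vol. 2, Cambridge Univ. Press, 2007.
\bibitem[L]{L} R. Laterveer, \emph{Zero-cycles on Garbagnati surfaces}, arXiv:2009.11635.
\bibitem[LPZ]{LPZ} R. Laza, G. Pearlstein, Z. Zhang, \emph{On the moduli space of pairs consisting of a cubic threefold and a hyperplane}, Adv. Math. 340 (2018).
\bibitem[LM]{LM} C. Liedtke, Y. Matsumoto, \emph{Good reduction of K3 surfaces}, Compos. Math. 154 (2018).
\bibitem[Mo]{Mo} D. R. Morrison, \emph{Isogenies between algebraic surfaces with geometric genus one}, Tokyo J. Math. 10 (1987).
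\bibitem[Mu]{Mu} S. Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. 117 (1995).
\bibitem[N]{N} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem[O]{O} OpenAI, \emph{The rational Hodge conjecture for products of K3 surfaces}, preprint, October 2026, github.com/openai/math.
\bibitem[PZ]{PZ} G. Pearlstein, Z. Zhang, \emph{A generic global Torelli theorem for certain Horikawa surfaces}, Algebr. Geom. 6 (2019).
\bibitem[PP]{PP} U. Persson, H. Pinkham, \emph{Degeneration of surfaces with trivial canonical bundle}, Ann. of Math. 113 (1981).
\bibitem[PrZ]{PrZ} Yu. Prokhorov, M. Zaidenberg, \emph{Examples of cylindrical Fano fourfolds}, Eur. J. Math. 2 (2016).
\bibitem[RS]{RS} G. V. Ravindra, V. Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006).
\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974).
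\bibitem[V]{V} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.
\end{thebibliography}

\end{document}
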